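# The brane–conjugate brane bimodule: classification, division, and duality beyond holonomic modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yau proved that the smooth sections of $L^{\otimes 2k}$ on a prequantized Kähler manifold form a bimodule over two sheaves of quantizable functions, compatibly with one natural pairing. We classify all such bimodule structures, on any complex manifold, and show that Yau's is the only one compatible with his pairing. We then prove a Malgrange–Ehrenpreis theorem: every nonzero germ of a quantizable function acts surjectively on germs of distribution sections. Finally, on complex curves and surfaces we extend Yau's pairing to an exact, perfect duality for every coherent module. On surfaces this removes the holonomicity hypothesis from the vanishing and biduality statements of Kashiwara, Sabbah and Mochizuki. In all dimensions we prove the duality for modules of projective dimension at most one.

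## 1. Known results

Write $\mathcal O,\mathcal D$ for holomorphic functions and differential operators, $\overline{\mathcal O},\overline{\mathcal D}$ for their conjugates, and $\mathcal Db$ for distributions.

Let $(M,\omega)$ be Kähler, with prequantum line bundle $L$ and a square root $\sqrt K$ of the canonical bundle. Following Chan–Leung–Li [CLL], Yau [Y] considers the sheaves of level $k$ quantizable functions, $\mathcal O^{(k)}_{\rm qu}$ on $(M,\omega)$ and $\overline{\mathcal O}^{(k)}_{\rm qu}$ on $(\overline M,-\omega)$. For $k\in\mathbb Z^+$, the first acts on the left on the sheaf $\mathcal L^{(k)}$ of holomorphic sections of $L^{k}\otimes\sqrt K$. The second acts on the right on the sheaf $\overline{\mathcal L}^{(-k)}$ of antiholomorphic sections of $L^k\otimes\sqrt K^\vee$.

**Theorem Y** ([Y, Theorem 1.1]). *The sheaf $\mathcal L^{(2k)}_{\rm sm}$ of smooth sections of $L^{2k}$ has an $\mathcal O^{(k)}_{\rm qu}$–$\overline{\mathcal O}^{(k)}_{\rm qu}$ bimodule structure for which $\mathcal L^{(k)}\otimes\overline{\mathcal L}^{(-k)}\to\mathcal L^{(2k)}_{\rm sm}$ is a bimodule morphism.*

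This models the brane morphism space $\operatorname{Hom}(\overline{\mathcal B}_{\rm cc},\mathcal B_{\rm cc})$ of [GW]. Later work extends the algebra and its left module to other polarizations [WY] and, formally in $\hbar$, to branes that are not space-filling [LYY]. The main theorems of those papers do not concern the bimodule.

Locally, Yau's pairing is the product $\mathcal O\otimes\overline{\mathcal O}\to\mathcal C^\infty$. The strongest extension of this pairing known to me is the following.

**Theorem H** (Hermitian duality). *Let $\mathcal H$ be a holonomic $\mathcal D$-module and put $\mathcal H^\dagger=\mathcal Hom_{\mathcal D}(\mathcal H,\mathcal Db)$. Then $\mathcal Ext^j_{\mathcal D}(\mathcal H,\mathcal Db)=0$ for $j>0$, the $\overline{\mathcal D}$-module $\mathcal H^\dagger$ is holonomic, and evaluation $\mathcal H\to\mathcal Hom_{\overline{\mathcal D}}(\mathcal H^\dagger,\mathcal Db)$ is an isomorphism.*

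Kashiwara [K1] proved this for regular modules and conjectured it in general. The general case is due to Sabbah [Sa] and Mochizuki [Mo], using the good formal structures of Kedlaya and Mochizuki; see also [Ho, §3]. A version for families of regular holonomic modules is in [MF].

## 2. New results

### Setting

Let $M$ be any complex manifold of dimension $n\ge1$. Let $\alpha,\beta$ be any closed complex $(1,1)$-forms, possibly degenerate. Locally $\alpha=\bar\partial\partial\varphi$ and $\beta=\partial\bar\partial\psi$.

Take a copy of $\mathcal D$ for each local potential $\varphi$, and write $\xi^\varphi$ for the holomorphic vector field $\xi$ in that copy. Glue the copies by the identity on $\mathcal O$ and
$$\xi^{\varphi'}=\xi^\varphi-\xi(\varphi'-\varphi).\tag{1}$$
Since $\partial(\varphi'-\varphi)$ is a closed holomorphic form, this defines a sheaf of algebras $\mathcal A$. Define $\mathcal B$ in the same way from $\overline{\mathcal D}$ and $\psi$.

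A *bimodule* is a sheaf of complex vector spaces with commuting, unital, $\mathbb C$-linear left actions of $\mathcal A$ and $\mathcal B$. No continuity is assumed.

To recover Yau's setting, put $\omega_1=-\frac12\mathrm{Ric}$ and, for nonzero complex levels $k,k'$,
$$\alpha=-i(k\omega+\omega_1),\qquad \beta=-i(k'\omega-\omega_1).$$
The local trivializations of [Y, §5.1] identify $\mathcal O^{(k)}_{\rm qu}$ with $\mathcal A$. Applied to $(\overline M,-\omega)$ and followed by transposition, they identify the opposite algebra of $\overline{\mathcal O}^{(k')}_{\rm qu}$ with $\mathcal B$. In Theorem Y we have $k'=k$, and $\alpha,\beta$ are the curvatures of $L^k\otimes\sqrt K$ and $L^k\otimes\sqrt K^\vee$. The identifications are then those given by the actions on $\mathcal L^{(k)}$ and $\overline{\mathcal L}^{(-k)}$ [Y, §§5.3–5.4].

### Statements

**Theorem A (classification).** *Let $\mathcal E$ be the sheaf of smooth sections of a complex line bundle $E$.*

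1. *Bimodule structures on $\mathcal E$ correspond bijectively to connections $\nabla$ on $E$ of curvature $\alpha+\beta$. Functions act by multiplication, and vector fields act by*
$$\xi^\varphi\mapsto\nabla_\xi-\xi(\varphi),\qquad \bar\xi^{\,\psi}\mapsto\nabla_{\bar\xi}-\bar\xi(\psi).\tag{2}$$
2. *For each such structure, $(\mathcal A,\mathcal B,\mathcal E)$ is locally isomorphic to $(\mathcal D,\overline{\mathcal D},\mathcal C^\infty)$. Moreover $\mathcal A=\mathcal End_{\mathcal B}(\mathcal E)$ and $\mathcal B=\mathcal End_{\mathcal A}(\mathcal E)$.*
3. *Let $E=F_1\otimes F_2$, where $F_1,F_2$ have connections of curvatures $\alpha,\beta$. Let $\mathcal F_1$ be the holomorphic sections of $F_1$ and $\mathcal F_2$ the antiholomorphic sections of $F_2$, with the actions (2). Exactly one bimodule structure makes $\mathcal F_1\otimes\mathcal F_2\to\mathcal E$ a bimodule morphism.*

Part 3 contains Theorem Y and shows that Yau's Fedosov construction equals (2). By part 1 and the usual integrality criterion for curvature forms, some line bundle carries an $\mathcal O^{(k)}_{\rm qu}$–$\overline{\mathcal O}^{(k')}_{\rm qu}$ bimodule structure if and only if $(k+k')[\omega]/2\pi$ is integral.

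Now fix a bimodule structure on $\mathcal E$. By (2) it extends to the sheaf $\mathcal E^{-\infty}$ of distribution sections. Let $\|\cdot\|_s$ denote the Sobolev norms. For $s\ge0$, let $H^{-s}(W)$ be the dual of $H^s_0(W)$.

**Theorem B (division).**

1. *Let $\Omega\subset\mathbb C^n$ be open and connected, $W\Subset\Omega$ open, and $0\ne P\in\mathcal D(\Omega)$. There is an integer $\kappa\ge0$ such that, for every integer $s\ge0$,*
$$\|u\|_s\le C_s\|Pu\|_{s+\kappa}\qquad(u\in C_c^\infty(W)),\tag{3}$$
*and $P$ has a bounded right inverse $H^{-s}(W)\to H^{-s-\kappa}(W)$. If the top-order coefficients of $P$ have no common zero in $\overline W$, one can take $\kappa=0$.*
2. *A $q\times p$ matrix over $\mathcal A_x$ maps $(\mathcal E^{-\infty}_x)^p$ onto $(\mathcal E^{-\infty}_x)^q$ if and only if its rows are left linearly independent over $\mathcal A_x$.*

There is no hypothesis on multiple characteristics or on lower-order terms.

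For a coherent $\mathcal A$-module $\mathcal M$, define the $\mathcal B$-module
$$\mathcal M^\dagger=\mathcal Hom_{\mathcal A}(\mathcal M,\mathcal E^{-\infty}).$$
Evaluation $\mathcal M\otimes\mathcal M^\dagger\to\mathcal E^{-\infty}$ is a bimodule morphism. A distribution killed by every $\partial_j=\partial/\partial z_j$ is antiholomorphic. Hence $(\mathcal L^{(k)})^\dagger=\overline{\mathcal L}^{(-k)}$, and in this case evaluation is Yau's pairing.

In general $\mathcal M^\dagger$ is not coherent, so we use its natural convergence. Say that $u_i\to u$ in $\mathcal M^\dagger(U)$ if $u_i(m)\to u(m)$ weakly for every local section $m$ of $\mathcal M|_U$. A sheaf morphism is *continuous* if it preserves limits of sequences over every open set. Say that $\mathcal M$ *satisfies duality* if

- **(a)** $\mathcal Ext^j_{\mathcal A}(\mathcal M,\mathcal E^{-\infty})=0$ for all $j>0$, and
- **(b)** evaluation $\mathcal M\to\mathcal Hom^{\rm cont}_{\mathcal B}(\mathcal M^\dagger,\mathcal E^{-\infty})$ is an isomorphism.

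**Theorem C (duality).** *Let $\mathcal M$ be a coherent $\mathcal A$-module.*

1. *In any dimension, $\mathcal M$ satisfies duality if each stalk has a holonomic submodule, possibly zero, whose quotient has projective dimension at most $1$.*
2. *If $n\le2$, every coherent module satisfies duality. The stalks of $\mathcal E^{-\infty}$ are then injective $\mathcal A_x$-modules, the functor $\dagger$ is exact, and for all coherent $\mathcal M_1,\mathcal M_2$,*
$$\mathcal Hom_{\mathcal A}(\mathcal M_1,\mathcal M_2)\cong\mathcal Hom^{\rm cont}_{\mathcal B}(\mathcal M_2^\dagger,\mathcal M_1^\dagger).$$
3. *In any dimension, $\mathcal Ext^j_{\mathcal A}(\mathcal M,\mathcal E^{-\infty})=0$ for $j\ge\max(1,n-1)$.*

### Scope

Theorem A is elementary, and commuting actions of the form (2) are familiar, for instance from [EFK, GW]. Its additions to Theorem Y are the converse, the uniqueness and the centralizers.

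The main results are Theorems B and C, which to my knowledge are new for $n\ge2$. For example, Theorem C(1) covers $\mathcal A/\mathcal AP$ for every $P$. If $P$ is nonzero and not invertible, the characteristic variety of this module has dimension $2n-1>n$, so Theorem H does not apply. The proof of Theorem C uses Theorem H, but the proof of Theorem B does not.

I do not prove duality for all coherent modules when $n\ge3$.

### Results used

Besides Theorem H and basic distribution and sheaf theory, we use the following.

- **(P)** [Pe] A $\mathbb C$-linear sheaf endomorphism of $\mathcal C^\infty$ is locally a differential operator of finite order with smooth coefficients.
- **(S)** [Sc] On a connected complex manifold, multiplication by a nonzero holomorphic function is surjective on distributions.
- **(D)** [Bj, K2] The ring $\mathcal D_x$ is a left and right Noetherian domain of global dimension $n$. Each finitely generated left or right module $N$ has a finite resolution by free modules of finite rank, and $\operatorname{Ext}^n(N,\mathcal D_x)$ is holonomic. If $N$ is holonomic, then $\operatorname{Ext}^j(N,\mathcal D_x)=0$ for $j\ne n$. Holonomic modules are closed under submodules, quotients and extensions.

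## 3. Proof of Theorem A

**From connections to bimodules.** Suppose $\nabla$ has curvature $\alpha+\beta=d(\partial\varphi+\bar\partial\psi)$. Then there is a local frame $e$ with $\nabla e=(\partial\varphi+\bar\partial\psi)e$. The operators (2) send $ue$ to $(\xi u)e$ and $(\bar\xi u)e$. So they define the standard commuting actions of $\mathcal D$ and $\overline{\mathcal D}$ on $\mathcal C^\infty$. They respect (1), so these actions glue. This also gives the local model in part 2.

**From bimodules to connections.** Given a bimodule structure, all elements act by differential operators, by (P).

We first note that if $ST=1$ for scalar differential operators $S,T$, then $T$ has order zero. Otherwise $T$ has a nowhere zero principal symbol of positive degree on some nonempty open set $V$. Choose a point of $V$ where the principal symbol of $S|_V$ is nonzero. There the product of the two symbols is a nonzero polynomial of positive degree, contradicting $ST=1$.

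Let $f$ be holomorphic near $x$. For every $\lambda\ne f(x)$, the element $f-\lambda$ is invertible near $x$. Hence $f$ acts as multiplication by a smooth function $g$, and $g(x)\neq\lambda$ for all such $\lambda$. Thus $g=f$. The same argument applies to antiholomorphic functions.

Let $T_j,T_j'$ be the actions of $\partial_j^\varphi,\bar\partial_j^{\,\psi}$. Then $[T_j,z_i]=\delta_{ij}$ and $[T_j,\bar z_i]=0$. In a local frame, $T_j-\partial_j$ therefore commutes with all coordinates, so it has order zero. The same holds for $T'_j-\bar\partial_j$. Hence
$$\nabla_{\partial_j}=T_j+\partial_j\varphi,\qquad\nabla_{\bar\partial_j}=T_j'+\bar\partial_j\psi$$
defines a connection satisfying (2). By (1) and (2), it is independent of coordinates and potentials. All the $T_j,T'_j$ commute, so $\nabla-\partial\varphi-\bar\partial\psi$ is flat. Thus $\nabla$ has curvature $\alpha+\beta$. The two constructions are mutually inverse.

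**Centralizers.** By (P), an endomorphism of $\mathcal C^\infty$ is locally $\sum c_{\mu\nu}\partial^\mu\bar\partial^\nu$. It commutes with all $\bar z_j$ exactly when $c_{\mu\nu}=0$ for $\nu\ne0$. It commutes with all $\bar\partial_j$ exactly when its coefficients are holomorphic. So the centralizer of $\overline{\mathcal D}$ is $\mathcal D$, and symmetrically.

**The pairing.** Choose local frames $e_1,e_2$ of $F_1,F_2$ with $\nabla e_1=\partial\varphi\, e_1$ and $\nabla e_2=\bar\partial\psi\, e_2$. For the tensor product connection, the pairing becomes the product $\mathcal O\otimes\overline{\mathcal O}\to\mathcal C^\infty$, which is a bimodule morphism. Conversely, in any compatible structure all $\xi^\varphi$ and $\bar\xi^{\,\psi}$ kill $e_1\otimes e_2$. By (2), this determines the connection. ∎

Theorems B and C are local. From now on we work with $(\mathcal D,\overline{\mathcal D},\mathcal Db)$ on open subsets of $\mathbb C^n$.

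## 4. Proof of Theorem B

Step 1 adapts Hörmander's commutator argument for constant coefficient operators [Hö]. The commutation of the two actions takes the place of constancy of the coefficients. Throughout, $u\in C_c^\infty(W)$ and $c=\max_j\sup_W|z_j|$.

**Step 1: the top-order coefficients.** Let $Q\in\mathcal D(\Omega)$. Its formal adjoint $Q^*$ for Lebesgue measure lies in $\overline{\mathcal D}(\Omega)$, because $f^*=\bar f$ and $\partial_j^*=-\bar\partial_j$. So $Q^*Q=QQ^*$, and
$$\|Qu\|_0=\|Q^*u\|_0 .$$
Apply this identity to $Q\circ z_j$ and then to $Q$:
$$\|Q(z_ju)\|_0=\|\bar z_jQ^*u\|_0\le c\|Q^*u\|_0=c\|Qu\|_0 .$$
Therefore
$$\|[Q,z_j]u\|_0\le 2c\|Qu\|_0.$$

The operator $[Q,z_j]$ again lies in $\mathcal D(\Omega)$, so we can iterate. Write $P=\sum_{|\mu|\le m}a_\mu\partial^\mu$, where $m$ is the order of $P$. If $|\mu|=m$, taking $\mu_j$ commutators with $z_j$ for each $j$ turns $P$ into $\mu!\,a_\mu$. Hence
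$$\mu!\,\|a_\mu u\|_0\le(2c)^m\|Pu\|_0\qquad(|\mu|=m).\tag{4}$$

By Plancherel's theorem, for test functions $v$ and integers $s\geq 0$,
$$\|v\|_s^2\asymp\sum_{|\nu|\le s}\|\bar\partial^\nu v\|_0^2.\tag{5}$$
Fix a nonzero top-order coefficient $a=a_\mu$. Since $\bar\partial^\nu$ commutes with $a$ and $P$, applying (4) to $\bar\partial^\nu u$ gives
$$\|au\|_s\le C_s\|Pu\|_s.\tag{6}$$

**Step 2: dividing by $a$.** We claim that $\|u\|_0\le C\|au\|_\kappa$ for some $\kappa$ and $C$. If not, there are $u_j\in C_c^\infty(W)$ with $\|u_j\|_0\ge j$ and $\|au_j\|_j\le1/j$.

Let $f\in L^2(W)$, extended by zero. By (S), $f=ag$ for some $g\in\mathcal Db(\Omega)$. Since $g$ has finite order near $\overline W$,
$$\int fu_j=\langle g,au_j\rangle\to0.$$
So $u_j\to0$ weakly in $L^2(W)$, which contradicts $\|u_j\|_0\to\infty$. This proves the claim.

With (6) we obtain $\|u\|_0\le C\|Pu\|_\kappa$. If the top-order coefficients have no common zero in $\overline W$, summing the squares of (4) gives this with $\kappa=0$. Applying the inequality to $\bar\partial^\nu u$ and using (5) proves (3).

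**Step 3: the right inverse.** The transpose $P^t$ lies in $\mathcal D(\Omega)$ and has the same top-order coefficients up to sign. So it satisfies (3) with the same $\kappa$.

The map $P^tu\mapsto u$ therefore extends boundedly from a closed subspace of $H^{s+\kappa}_0(W)$ to $H^s_0(W)$. Composing with the orthogonal projection onto that subspace gives a bounded operator $J:H_0^{s+\kappa}(W)\to H_0^s(W)$ with $JP^tu=u$. Its transpose $G:H^{-s}(W)\to H^{-s-\kappa}(W)$ satisfies
$$\langle PGf,u\rangle=\langle f,JP^tu\rangle=\langle f,u\rangle.$$
This proves part 1.

**Step 4: matrices.** Let $P$ be a $q\times p$ matrix over $\mathcal D_x$. If $vP=0$ for a nonzero row $v$, then $v$ kills the image of $P$, so $P$ is not surjective.

Suppose instead that the rows are independent. The Noetherian domain $\mathcal D_x$ has a skew field of fractions. The rows remain independent over it, so $P$ has a right inverse there. Clearing right denominators gives, on some ball $\Omega\ni x$,
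$$PR=Q\,I_q,\qquad R\in\mathcal D(\Omega)^{p\times q},\quad 0\ne Q\in\mathcal D(\Omega).\tag{7}$$
Compose $R$ with the right inverses of $Q$ from part 1. For each ball $W\Subset\Omega$ we obtain an integer $\kappa_W\geq 0$ and, for every integer $s\ge0$, a bounded operator
$$G:H^{-s}(W)^q\to H^{-s-\kappa_W}(W)^p\quad\text{with}\quad PG=1.\tag{8}$$
Every germ of a distribution lies in some $H^{-s}(W)$. This proves part 2. ∎

## 5. Operators commuting with the antiholomorphic action

The right inverses (8) need not be local or $\overline{\mathcal D}$-linear. The next lemma lets us correct for this.

For $x$ in an open set $U\subset\mathbb C^n$, let $\mathrm{Op}(U,x)$ consist of the continuous linear maps $C^\infty(U)\to\mathcal Db(V)$, where $V\subset U$ is a neighbourhood of $x$. Two maps are identified if they agree after shrinking $V$. This space contains $\mathcal D_x$.

Let $b_1,\dots,b_{2n}$ be the operators $\bar z_1,\dots,\bar z_n,\bar\partial_1,\dots,\bar\partial_n$. Each $[b_i,b_j]$ is a scalar, so the maps $T\mapsto[b_i,T]$ on $\mathrm{Op}(U,x)$ commute.

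**Lemma 1.**

1. *If $T\in\mathrm{Op}(U,x)$ commutes with all $b_i$, then $T\in\mathcal D_x$.*
2. *If $T_1,\dots,T_{2n}\in\mathrm{Op}(U,x)$ satisfy $[b_i,T_j]=[b_j,T_i]$, there is $S\in\mathrm{Op}(U,x)$ with $[b_i,S]=T_i$ for all $i$.*
3. *Let $S\in\mathrm{Op}(U,x)$ and $t\in\mathbb Z$. If every $[\bar\partial_j,S]$ extends continuously to $H^t_{\rm loc}(U)$, then so does $S$, after shrinking $V$.*

*Proof.* Let $T\in\mathrm{Op}(U,x)$. For test functions $v$ supported in a fixed small compact neighbourhood of $x$, the form $\langle Tu,v\rangle$ is separately continuous on a product of Fréchet spaces. It is therefore jointly continuous:
$$|\langle Tu,v\rangle|\le C\|u\|_{C^r(Z)}\|v\|_{C^r}\tag{9}$$
for some $r$ and some compact $Z\subset U$.

By (9) and the Schwartz kernel theorem, the formula $Tu(z)=\int \mathsf k(z,w)u(w)\,dw$ identifies $\mathrm{Op}(U,x)$ with the stalk $(\pi_!\mathcal Db_{U\times U})_x$. Here $\pi(z,w)=z$, and $\pi_!$ is direct image with proper supports.

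On kernels, the commutators with the $b_i$ act as $\bar z_j-\bar w_j$ and $\partial_{\bar z_j}+\partial_{\bar w_j}$. In the coordinates $(z,y)$ with $y=z-w$, these are $\bar y_j$ and $\partial_{\bar z_j}$. Their symbols form a regular sequence of length $2n$, so their Koszul complex is a free resolution of a holonomic $\overline{\mathcal D}_{U\times U}$-module. By the conjugate of Theorem H, their Koszul complex on $\mathcal Db_{U\times U}$ is exact in positive degrees.

Let $\mathcal S$ be the cohomology sheaf of this complex in degree zero. A section of $\mathcal S$ is supported on $y=0$, so it is locally a finite sum
$$\sum a_{\mu\nu}(z)\,\partial_y^\mu\partial_{\bar y}^\nu\delta(y).$$
Such a sum is killed by the $\bar y_j$ exactly when $a_{\mu\nu}=0$ for $\nu\ne0$. It is killed by the $\partial_{\bar z_j}$ exactly when the coefficients are holomorphic. Thus $\mathcal S$ is the sheaf of kernels of holomorphic differential operators.

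Since $\mathcal S$ is supported on the diagonal, $R\pi_!\mathcal S=\mathcal D_U$. The sheaf $\mathcal Db$ is c-soft, hence $\pi_!$-acyclic. So the Koszul complex of $\mathrm{Op}(U,x)$ has $H^0=\mathcal D_x$ and $H^1=0$. This proves parts 1 and 2.

For part 3, let $\Lambda$ be a properly supported parametrix of $\sum_j\bar\partial_j\partial_j$ on $U$. Put $\Pi_j=\partial_j\Lambda$ for $1\le j\le n$, and $\Pi_0=1-\sum_{j}\bar\partial_j\Pi_j$. Each of these operators maps $H^{r-1}_{\rm loc}(U)$ continuously to $H^r_{\rm loc}(U)$, for every $r$. On smooth functions,
$$S=S\Pi_0+\sum_{j=1}^n\bigl(\bar\partial_jS-[\bar\partial_j,S]\bigr)\Pi_j .$$
So if $S$ extends to $H^r_{\rm loc}(U)$ with $r>t$, it extends to $H^{r-1}_{\rm loc}(U)$. By (9) it extends for large $r$, and descending induction finishes the proof. ∎

## 6. Duality in projective dimension one

**Proposition 2.** *Let $P$ be a $q\times p$ matrix over $\mathcal D(\Omega)$ satisfying (7) on a ball $\Omega$. Then $\mathcal N=\mathcal D^p/\mathcal D^qP$ satisfies duality.*

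Elements of $\mathcal D^p$ are rows. We allow $q=0$, in which case $G=0$.

*Proof.* By (7), the rows of $P$ are independent at every point, so
$$0\to\mathcal D^q\xrightarrow{\ \cdot P\ }\mathcal D^p\to\mathcal N\to0$$
is exact. Theorem B(2) gives (a). Also $\mathcal N^\dagger$ is the sheaf of columns $u\in\mathcal Db^p$ with $Pu=0$, and its convergence is weak convergence of columns.

Let $G$ be as in (8). Since $PG=1$ and $P$ commutes with the $b_i$, we have
$$P[b_i,G]=0,\qquad P(1-GP)=0.\tag{10}$$
So $[b_i,G]$ and $1-GP$ take values in $\mathcal N^\dagger(W)$ wherever they are defined. Restriction to $W$ is understood below, and Lemma 1 is applied entry by entry.

**Step 1: local representation.** *Let $U\subset\Omega$ be open and let $\Phi:\mathcal N^\dagger|_U\to\mathcal Db|_U$ be continuous and $\overline{\mathcal D}$-linear. Fix $x\in U$ and an integer $s\ge0$. There are a neighbourhood $V$ of $x$ and $B\in\mathcal D(V)^p$ such that $\Phi(u)=Bu$ on $V$ for all $u\in\mathcal N^\dagger(U)\cap H^{-s}_{\rm loc}(U)^p$.*

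Let $m\geq 0$ bound the order of $P$. Choose a ball $W$ with $x\in W\Subset U$, and a right inverse $G$ defined on $H^{-s-m-1}(W)^q$. By (10) and the continuity of $\Phi$, we have continuous maps
$$T_i=\Phi\circ[b_i,G]:H^{-s-m}_{\rm loc}(U)^q\to\mathcal Db(W),$$
$$T=\Phi\circ(1-GP):H^{-s}_{\rm loc}(U)^p\to\mathcal Db(W).$$
Because $\Phi$ commutes with the $b_i$, on smooth functions we have
$$[b_i,T_j]=\Phi\circ[b_i,[b_j,G]],\qquad [b_i,T]=-T_iP.$$

The first expression is symmetric in $i$ and $j$, since $[b_i,b_j]$ is a scalar. By Lemma 1(2), there is $S\in\mathrm{Op}(U,x)^q$ with $[b_i,S]=T_i$. By Lemma 1(3), $S$ extends continuously to $H^{-s-m}_{\rm loc}(U)^q$.

Put $B=T+SP$. Then $[b_i,B]=-T_iP+T_iP=0$, so $B\in\mathcal D_x^p$ by Lemma 1(1). On a fixed neighbourhood $V$ of $x$, the identity
$$Bu=Tu+SPu$$
holds for all smooth $u$. By density it holds for all $u\in H^{-s}_{\rm loc}(U)^p$. When $Pu=0$, it reads $Bu=\Phi(u)$.

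**Step 2: uniqueness.** For a ball $W\Subset\Omega$, put
$$Z_W=\mathcal N^\dagger(W)\cap H^{-\kappa_W-1}(W)^p .$$
*Let $V\subset W$ be open and $B\in\mathcal D(V)^p$. If $Bu=0$ on $V$ for every $u\in Z_W$, then the class of $B$ in $\mathcal N(V)$ is zero.*

Take $G$ as in (8) with $s=0$. Both $[b_i,G]$ and $1-GP$ send columns of smooth functions on $\Omega$ into $Z_W$. For $x\in V$, the element $BG\in\mathrm{Op}(\Omega,x)^q$ therefore satisfies
$$[b_i,BG]=B[b_i,G]=0.$$
By Lemma 1(1), $BG\in\mathcal D_x^q$. Also $B(1-GP)=0$, so $B=(BG)P\in\mathcal D_x^qP$.

**Step 3: proof of (b).** Step 2 shows that evaluation is injective.

For surjectivity, let $\Phi$ be continuous and $\overline{\mathcal D}$-linear over a ball $W\Subset\Omega$. Apply Step 1 with $U=W$ and $s=\kappa_W+1$. Near each point it gives a row $B$ that agrees with $\Phi$ on $Z_W$. By Step 2, the classes of these rows glue to a section $\sigma\in\mathcal N(W)$.

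Now let $u$ be any section of $\mathcal N^\dagger$ near a point $x\in W$. There are a neighbourhood $U\subset W$ of $x$ and an integer $s\ge\kappa_W+1$ with $u\in H^{-s}_{\rm loc}(U)^p$. Step 1 for these $U,x,s$ gives a row $B'$. On a fixed neighbourhood of $x$, it agrees with $\Phi$ both on $u$ and on all of $Z_W$. By Step 2, the class of $B'$ at $x$ is $\sigma_x$. Hence $\Phi(u)=u(\sigma)$ near $x$, so $\Phi$ is evaluation at $\sigma$. ∎

## 7. Proof of Theorem C

Let $N$ be a finitely generated $\mathcal D_x$-module of projective dimension at most $1$. The kernel of a surjection $\mathcal D_x^p\to N$ is projective and has a finite free resolution, so it is stably free. After enlarging $p$, it is free. Thus
$$N=\mathcal D_x^p/\mathcal D_x^qP\quad\text{for a matrix $P$ with independent rows.}\tag{11}$$
Such a matrix satisfies (7) on a ball around $x$.

**Part 1.** By coherence and (11), near any point there is an exact sequence
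$$0\to\mathcal H\to\mathcal M\to\mathcal N\to0,$$
with $\mathcal H$ holonomic and $\mathcal N$ as in Proposition 2. Theorem H and Proposition 2 give (a). They also give the exact sequence
$$0\to\mathcal N^\dagger\to\mathcal M^\dagger\to\mathcal H^\dagger\to0.\tag{12}$$

Suppose a local section $m$ of $\mathcal M$ evaluates to zero on $\mathcal M^\dagger$. Its image in $\mathcal N$ vanishes by Proposition 2, so $m\in\mathcal H$. By (12), it evaluates to zero on $\mathcal H^\dagger$. So $m=0$ by Theorem H.

Now let $\Phi:\mathcal M^\dagger\to\mathcal Db$ be continuous and $\overline{\mathcal D}$-linear. Its restriction to $\mathcal N^\dagger$ is evaluation at a section of $\mathcal N$. Lift that section locally to $m\in\mathcal M$. By (12), $\Phi-\mathrm{ev}_m$ factors through a $\overline{\mathcal D}$-linear map on $\mathcal H^\dagger$. By Theorem H, that map is evaluation at some $h\in\mathcal H$. So $\Phi=\mathrm{ev}_{m+h}$, which proves (b).

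The remaining parts use a standard fact, whose proof we include.

**Lemma 3.** *Every finitely generated $\mathcal D_x$-module has a holonomic submodule whose quotient $N$ has projective dimension at most $n-1$.*

*Proof.* Divide by a maximal holonomic submodule. The quotient $N$ has no nonzero holonomic submodule. Put $Y=\operatorname{Ext}^n(N,\mathcal D_x)$, which is holonomic by (D).

Truncation gives a morphism $R\operatorname{Hom}(N,\mathcal D_x)\to Y[-n]$, which is nonzero if $Y\neq 0$. The functor $R\operatorname{Hom}(-,\mathcal D_x)$ is a duality on perfect complexes. By (D), it turns this morphism into a module map
$$\operatorname{Ext}^n(Y,\mathcal D_x)\to N.$$
The source is holonomic, so the map is zero. Hence $Y=0$.

The functor $\operatorname{Ext}^n(N,-)$ is right exact, commutes with direct sums, and vanishes on $\mathcal D_x$. So it vanishes identically. ∎

**Part 2.** For $n\le2$, Lemma 3 shows that part 1 applies to every coherent module. Exactness of $\dagger$ follows from (a). Taking stalks in (a) gives $\operatorname{Ext}^1(\mathcal D_x/I,\mathcal Db_x)=0$ for every left ideal $I$. So $\mathcal Db_x$ is injective by Baer's criterion.

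A continuous $\overline{\mathcal D}$-linear map $\theta:\mathcal M_2^\dagger\to\mathcal M_1^\dagger$ defines, by (b), a $\mathcal D$-linear map $\mathcal M_1\to\mathcal M_2$, namely $m\mapsto\mathrm{ev}_m\circ\theta$. This construction is inverse to $f\mapsto f^\dagger$.

**Part 3.** By Theorem H it suffices to treat the quotient $N$ of Lemma 3. If $j\ge\max(1,n-1)$, a $(j-1)$-st syzygy $N'$ of $N$ has projective dimension at most $1$. By (11) and Theorem B(2),
$$\operatorname{Ext}^j(N,\mathcal Db_x)=\operatorname{Ext}^1(N',\mathcal Db_x)=0.\qquad∎$$

**Remark.** Distribution sections cannot be replaced by smooth ones in Theorems B(2) and C. Near $z_1=0$, the equation $z_1u=1$ has no smooth solution, and $\mathcal D/\mathcal Dz_1$ has no nonzero map to $\mathcal C^\infty$. Theorem B also fails for the algebra generated by both actions together. That algebra contains Lewy's operator $\bar\partial_1-iz_1(\partial_2+\bar\partial_2)$, which is not locally solvable.
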